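\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ol}{\overline}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Right-continuous quasi-pseudometrics]{An exact criterion for right-continuous quasi-pseudometrization of quasi-uniform spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Ravsky constructed right-continuous quasi-pseudometrics with small balls on $\Delta$-rotund quasi-uniform spaces. We replace $\Delta$-rotundness by a strictly weaker condition which is necessary and sufficient. We prove that the spaces generated by right-continuous quasi-pseudometrics are exactly the subspaces of uniformly regular rotund spaces, and that no Borel condition describes them among countable quasi-metric spaces. We also show that each uniformly regular set-rotund quasi-metric is topologically, but not always uniformly, equivalent to a right-continuous one. For point-rotund quasi-metrics even the topological statement fails. Finally, we answer both problems of Banakh and Ravsky on rotund spaces.
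\end{abstract}
\maketitle

The classical metrization lemma provides every uniformity with a generating family of continuous pseudometrics. A quasi-uniformity is likewise generated by quasi-pseudometrics $p$, but the functions $p(x,\cdot)$ are in general only upper semicontinuous. If they are continuous, then $p$ is called right-continuous. Uniform regularity, studied in \cite{FH}, is necessary for the existence of a generating family of right-continuous quasi-pseudometrics. By an example of De\'ak \cite{Deak}, it is not sufficient.

Banakh and Ravsky \cite{BR} introduced four rotundness properties of a quasi-uniformity. Their main result \cite[Theorem 2.1]{BR} gives a uniform right-continuous quasi-pseudometric with small balls if the quasi-uniformity is $\Delta$-rotund. If it is only set-rotund or point-rotund, they obtain a right-continuous premetric, without the triangle inequality. Set-rotund quasi-uniformities also appear, under the name normal, in \cite{BR2} and \cite{BR3}. We know of no later strengthening of this theorem. In this paper we find the exact range of its conclusion and determine what remains of it under the two other hypotheses. For a uniformly regular quasi-metric, the following table shows whether an equivalent right-continuous quasi-metric exists.
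\begin{center}
\begin{tabular}{l|c|c}
hypothesis & uniformly equivalent & topologically equivalent\\ \hline
densely rotund (e.g., $\Delta$-rotund) & yes, and only then & yes\\
set-rotund & not always & yes\\
point-rotund & not always & not always
\end{tabular}
\end{center}

Section~\ref{s1} fixes the terminology and introduces densely rotund quasi-uniformities. In Section~\ref{s2} we prove the criterion, Theorem~\ref{main}. As in \cite{BR2}, we use Urysohn's dyadic method, here applied to an interpolating relation in the manner of Kat\v etov \cite{Kat}. The triangle inequality comes from the standard representation of a distance as a supremum of increments of functions, so the balanced products of \cite{BR} are not needed. In Section~\ref{s3} we prove the embedding theorem. Section~\ref{s4} upgrades the premetric of \cite{BR} to a quasi-pseudometric on first-countable uniformly regular set-rotund spaces. In Section~\ref{s5} we answer Problems 4.4 and 7.2 of \cite{BR} and Problem 1 of \cite{BR2}. Section~\ref{s6} contains the examples showing that our results are sharp, and one question that we leave open.

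\section{Preliminaries}\label{s1}

\subsection{Entourages and quasi-pseudometrics}
We use the notation of \cite{BR}. The closure and the interior of a set $A$ are $\ol A$ and $A^\circ$. For an entourage $U$ we put $B(x;U)=\{y:(x,y)\in U\}$ and $B(A;U)=\bigcup_{a\in A}B(a;U)$. Compositions are written so that $B(A;UV)=B(B(A;U);V)$. The entourages $\ol U$ and $\ol U^\circ$ have the balls $\ol{B(x;U)}$ and $\ol{B(x;U)}^\circ$.

A quasi-uniformity $\U$ on a topological space $X$ is assumed to generate a topology contained in that of $X$, and closures are taken in $X$. A quasi-uniform space $(X,\U)$ carries the topology generated by $\U$. It is \emph{uniformly regular} (resp. \emph{uniformly semiregular}) if for each $U\in\U$ there is $V\in\U$ with $\ol V\subset U$ (resp. $\ol V^\circ\subset U$).

For a quasi-pseudometric $p$ put $[p]_{<\e}=\{(x,y):p(x,y)<\e\}$ and $B_p(A,\e)=B(A;[p]_{<\e})$, and define $[p]_{\le\e}$ similarly. We call $p$ \emph{$\U$-uniform} if $[p]_{<\e}\in\U$ for all $\e>0$. In this case $p$ has open balls. It is classical (see \cite[Theorem 2.1(5)]{BR}) that each $U\in\U$ contains $[d]_{<1}$ for some $\U$-uniform quasi-pseudometric $d\le1$.

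Taking finite maxima, multiples and truncations, we see that $\U$ is generated by right-continuous quasi-pseudometrics if and only if this $d$ can always be chosen right-continuous. If in addition $\U$ has a countable base, then a single right-continuous quasi-pseudometric $\sum_n2^{-n}d_n$ generates $\U$.

For a non-empty set $A$ let $\ol p_A(x)=\inf\{r>0:x\in\ol{B_p(A,r)}\}$. This function is lower semicontinuous, because $\{\ol p_A\le t\}=\bigcap_{r>t}\ol{B_p(A,r)}$. If all the functions $\ol p_A$ are continuous, then $p$ is \emph{$\ol\dist$-continuous}.

For a set $F$ of real-valued functions on $X$ put
$$p_F(x,y)=\sup\big(\{0\}\cup\{f(y)-f(x):f\in F\}\big)\in[0,\infty].$$
Clearly $p_F$ satisfies the triangle inequality. Each quasi-pseudometric $d$ equals $p_F$ for $F=\{d(z,\cdot):z\in X\}$.

\begin{lemma}\label{sup}
Let $F$ be a set of lower semicontinuous functions $X\to[0,1]$. Assume that for any $y\in X$ and $\e>0$ there is a neighborhood $O$ of $y$ such that $f(z)\le f(y)+\e$ for all $z\in O$ and $f\in F$. Then $p_F$ is a right-continuous quasi-pseudometric.
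\end{lemma}

\begin{proof}
The function $p_F(x,\cdot)$ is a supremum of lower semicontinuous functions, hence is lower semicontinuous. It is upper semicontinuous at $y$, since $p_F(x,z)\le p_F(x,y)+p_F(y,z)\le p_F(x,y)+\e$ for $z\in O$.
\end{proof}

\subsection{Rotund quasi-uniformities}
Following \cite{BR}, we say that $\U$ is \emph{point-rotund}, \emph{set-rotund}, \emph{$\Delta$-rotund} or \emph{rotund} if it has a multiplicative (that is, closed under composition) base $\B$ such that, respectively,
$$\ol V\subset\ol{VU}^\circ,\qquad \ol A\subset\ol{B(A;U)}^\circ,\qquad \ol V\,U\subset\ol{VWU},\qquad B(\ol A;U)\subset\ol{B(A;WU)}$$
for all $U,V,W\in\B$ and $A\subset X$. The last property implies the others, and each of them implies the first. Set-rotundness does not depend on the base.

An entourage $U$ is \emph{lower semicontinuous} if $B(\ol A;U)\subset\ol{B(A;U)}$ for all $A\subset X$.

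\begin{lemma}\label{lsc}
A quasi-uniformity with a base of lower semicontinuous entourages is rotund.
\end{lemma}

\begin{proof}
Compositions of lower semicontinuous entourages are lower semicontinuous. So these entourages form a multiplicative base, which is rotund because $U\subset WU$.
\end{proof}

\begin{definition}
A quasi-uniformity $\U$ on a topological space is \emph{densely rotund} if there is a binary relation $\prec$ on $\U$ such that
\begin{itemize}
\item[(D1)] for each $U\in\U$ there is $V\prec U$;
\item[(D2)] if $V\prec U$, then $V\prec V'\prec U$ for some $V'\in\U$;
\item[(D3)] if $V\prec U$, then $\ol V\,W\subset\ol U$ for some $W\in\U$.
\end{itemize}
\end{definition}

\section{Right-continuous quasi-pseudometrics on densely rotund spaces}\label{s2}

Condition (1) below is the conclusion obtained in \cite[Theorem 2.1 and Corollary 2.14]{BR} for $\Delta$-rotund spaces.

\begin{theorem}\label{main}
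For a quasi-uniformity $\U$ on a topological space $X$ the following conditions are equivalent:
\begin{enumerate}
\item for each $U\in\U$ there is a $\U$-uniform right-continuous quasi-pseudometric $p:X\times X\to[0,1]$ with $[p]_{<1}\subset\ol U^\circ$;
\item $\U$ is densely rotund.
\end{enumerate}
They follow from each of the conditions:
\begin{enumerate}
\item[(3)] $\U$ has a multiplicative base $\B$ such that for any $V,U\in\B$ there is $W\in\U$ with $\ol V\,W\subset\ol{VU}$;
\item[(4)] for each $U\in\U$ there is $W\in\U$ such that $B(\ol A;W)\subset\ol{B(A;U)}$ for all $A\subset X$;
\item[(5)] $\U$ is $\Delta$-rotund.
\end{enumerate}
If \textup{(1)} holds, then $p$ can be chosen $\ol\dist$-continuous for every $U$ if and only if $\U$ is set-rotund.
\end{theorem}

\begin{proof}
We divide the proof into four claims.

\begin{claim}
$(2)\Ra(1)$.
\end{claim}

\begin{proof}
Let $\IQ_2$ be the set of binary fractions in $(0,1)$. Put $V_1=U$ and choose $V_0\prec V_1$. Inserting midpoints by (D2), choose $V_r\in\U$ for $r\in\IQ_2$ so that $V_{k/2^m}\prec V_{(k+1)/2^m}$ whenever $0\le k<2^m$. By (D3), for each $m$ there is $W_m\in\U$ such that
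$$\ol{V_{k/2^m}}\,W_m\subset\ol{V_{(k+1)/2^m}}\quad\mbox{for all }0\le k<2^m.$$
In particular, $\ol{V_r}$ increases with $r$. For $x\in X$ put
$$f_x(y)=\inf\big(\{1\}\cup\{r\in\IQ_2:y\in\ol{B(x;V_r)}\}\big).$$
Then $f_x(x)=0$ and $\{f_x<1\}\subset\ol{B(x;U)}$. The function $f_x$ is lower semicontinuous, as $\{f_x\le t\}=\bigcap_{t<r\in\IQ_2}\ol{B(x;V_r)}$ for $0\le t<1$.

We check that $f_x(z)\le f_x(y)+2^{1-m}$ for $(y,z)\in W_m$. Let $k$ be the least integer with $f_x(y)<k/2^m$. It suffices to show that $f_x(z)\le(k+1)/2^m$, which is trivial if $k+1\ge2^m$. Otherwise $y\in\ol{B(x;V_{k/2^m})}$, and hence $z\in\ol{B(x;V_{(k+1)/2^m})}$.

So, for $F=\{f_x:x\in X\}$ the quasi-pseudometric $p=p_F$ is $\U$-uniform, and it is right-continuous by Lemma~\ref{sup}. Since $p(x,\cdot)\ge f_x$, the open set $B_p(x,1)$ lies in $\ol{B(x;U)}$, hence in its interior.
\end{proof}

\begin{claim}
$(1)\Ra(2)$.
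\end{claim}

\begin{proof}
Write $V\prec U$ if $V\subset[p]_{\le r}$ and $[p]_{\le s}\subset\ol U$ for some $\U$-uniform right-continuous quasi-pseudometric $p$ and numbers $0<r<s$. Condition (D1) follows from (1) with $V=[p]_{\le1/3}$ and $s=2/3$. For (D2) take $V'=[p]_{\le(r+s)/2}$. By right-continuity $\ol V\subset[p]_{\le r}$, so (D3) holds with $W=[p]_{<s-r}$.
\end{proof}

\begin{claim}
Each of \textup{(4)} and \textup{(5)} implies \textup{(3)}, and $(3)\Ra(2)$.
\end{claim}

\begin{proof}
Under (4), take $\B=\U$ and $A=B(x;V)$. Under (5), take a $\Delta$-rotund multiplicative base $\B$ and $W\in\B$ with $WW\subset U$. Then $\ol V\,W\subset\ol{VWW}\subset\ol{VU}$.

Assuming (3), write $V\prec U$ if $V\in\B$ and $VW\subset U$ for some $W\in\B$. Then (D1) is clear and (D3) follows from (3). For (D2), choose $W'\in\B$ with $W'W'\subset W$ and put $V'=VW'$.
\end{proof}

\begin{claim}
The last statement of the theorem holds.
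\end{claim}

\begin{proof}
Let $\U$ be set-rotund and let $p$ be any $\U$-uniform quasi-pseudometric. Then $\ol{B_p(A,r)}\subset\ol{B_p(A,r+\e)}^\circ$ for all $r,\e>0$. Hence $\ol p_A$ is upper semicontinuous, and so continuous. Conversely, if $\ol p_A$ is continuous and $[p]_{<1}\subset\ol U$, then the open set $\{\ol p_A<1\}$ contains $\ol A$ and lies in $\ol{B_p(A,1)}\subset\ol{B(A;U)}$.
\end{proof}
This proves the theorem.
\end{proof}

Condition (3) is point-rotundness with an entourage $W$ that does not depend on the points, and (4) is the corresponding form of set-rotundness. Theorem~\ref{borel} shows that this independence cannot be dropped. Example~\ref{notpoint} shows that Theorem~\ref{main} covers spaces having none of the four properties from \cite{BR}.

\section{Metrization and embedding of quasi-uniform spaces}\label{s3}

\begin{theorem}\label{embed}
For a quasi-uniform space $(X,\U)$ the following conditions are equivalent:
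\begin{enumerate}
\item $\U$ is generated by a family of right-continuous quasi-pseudometrics;
\item $(X,\U)$ is uniformly semiregular and densely rotund;
\item $(X,\U)$ is a subspace of a uniformly regular rotund quasi-uniform space.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies uniform regularity, since the entourages $[p]_{\le\e}$ have closed balls. So $(1)\Leftrightarrow(2)$ by Theorem~\ref{main}. As (1) passes to subspaces, Theorem~\ref{main} also gives $(3)\Ra(1)$.

To prove $(1)\Ra(3)$, we may assume that $X\ne\emptyset$. Let $S$ be the infinite set of all continuous real-valued functions on $X$, and let $I$ be the family of its finite subsets. Call $F\subset S$ \emph{admissible} if $[p_F]_{<\e}\in\U$ for all $\e>0$. Finite unions of admissible sets are admissible. By (1), the entourages $[p_F]_{<\e}$ with admissible $F$ form a base of $\U$.

Put $Y=X\times(I\cup\{S\})$. For an admissible $F$, a set $J\in I$ and $\e>0$ let
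$$E(F,J,\e)=\Delta_Y\cup\big\{\big((x,K),(y,L)\big):J\subset L\subset K,\ p_{F\cap L}(x,y)<\e\big\}.$$
These entourages decrease as $F$ and $J$ grow and $\e$ decreases. Moreover, $E(F,J,\e/2)^2\subset E(F,J,\e)$, because $p_{F\cap M}\le p_{F\cap L}$ for $M\subset L$. So they form a base of a quasi-uniformity on $Y$, whose trace on $X\times\{S\}$ is $\U$. Its topology has three properties.
\begin{itemize}
\item[(a)] Each point $(x,K)$ with $K\in I$ is isolated.
\item[(b)] The net $\big((y,L)\big)_{L\in I}$ converges to $(y,S)$.
\item[(c)] If $O$ is a neighborhood of $x$ in $X$ and $J\in I$, then $\{(y,L):y\in O,\ J\subset L\}$ is a neighborhood of $(x,S)$.
\end{itemize}
For (a) take $J\not\subset K$. Property (b) is immediate. For (c) choose a $\U$-uniform right-continuous quasi-pseudometric $d$ with $B_d(x,1)\subset O$, and use the entourage $E(F,J\cup\{d(x,\cdot)\},1)$ with $F=\{d(z,\cdot):z\in X\}$.

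Next we show that $E=E(F,J,\e)$ is lower semicontinuous. By (a), it suffices to consider $(x,S)\in\ol A$ and $(y,L)\in B((x,S);E)$. Suppose first that $L$ is finite. Then $p_{F\cap L}(\cdot,y)$ is continuous, so by (c) there is $(x',K)\in A$ with $L\subset K$ and $p_{F\cap L}(x',y)<\e$. Thus $(y,L)\in B(A;E)$. If $L=S$, then this argument applies to all points $(y,L')$ with $J\subset L'\in I$, and $(y,S)\in\ol{B(A;E)}$ by (b). By Lemma~\ref{lsc}, $Y$ is rotund.

Finally, let $E'=E(F,J,\e/2)$. If $K$ is finite, then the ball $B((x,K);E')$ is closed by (a) and (c). Let $(y,S)$ belong to the closure of $B((x,S);E')$, and let $f\in F$. By (c), each neighborhood of $y$ contains a point $y'$ with $f(y')-f(x)<\e/2$. Hence $f(y)-f(x)\le\e/2$, and so $p_F(x,y)<\e$. Therefore $\ol{E'}\subset E$, and $Y$ is uniformly regular.
\end{proof}

\section{Set-rotund quasi-uniform spaces}\label{s4}

Set-rotundness gives, for each set $A$ with $y\in\ol A$, a neighborhood of $y$ inside $\ol{B(A;U)}$. The next lemma provides one neighborhood for all $A$ at once.

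\begin{lemma}\label{equi}
Let $(X,\U)$ be a uniformly regular set-rotund space, let $U\in\U$, and let $y\in X$ have a countable neighborhood base. Then $y$ has a neighborhood $O$ such that $O\subset\ol{B(A;U)}$ for every $A\subset X$ with $y\in\ol A$.
\end{lemma}

\begin{proof}
Choose $W\in\U$ with $W^3\subset U$, and $V\in\U$ with open balls such that $\ol V\subset W$. Let $(O_n)_{n\in\IN}$ be a decreasing base of open neighborhoods of $y$ with $O_1\subset B(y;W)$. If the lemma fails, then there are sets $A_n$ with $y\in\ol{A_n}$ and points $z_n\in O_n\setminus\ol{B(A_n;U)}$.

By set-rotundness, each open set $B(A_i;V)$ is dense in some open neighborhood of $y$. A finite intersection of dense open sets is dense, so we can choose
$$a_n\in O_n\cap B(A_1;V)\cap\dots\cap B(A_n;V).$$
Then $B(a_n;V)\subset B(A_i;U)$ for $i\le n$. Also $y\notin\ol{B(a_n;V)}$. Indeed, otherwise $y\in B(a_n;W)$, and then $z_1\in B(y;W)\subset B(A_1;VWW)\subset B(A_1;U)$, which is false.

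Since $z_n\to y$, there are $n_1<n_2<\cdots$ with $z_{n_k}\notin\ol{B(a_{n_j};V)}$ for $j<k$. Put $A=\{a_{n_k}:k\in\IN\}$. For each $k$ we have
$$B(A;V)\subset B(A_{n_k};U)\cup\bigcup_{j<k}B(a_{n_j};V),$$
so $z_{n_k}\notin\ol{B(A;V)}$. Thus $y\in\ol A\setminus\ol{B(A;V)}^\circ$, contrary to set-rotundness.
\end{proof}

\begin{theorem}\label{normal}
Let $(X,\U)$ be a first-countable uniformly semiregular set-rotund space. For each $U\in\U$ there is a right-continuous quasi-pseudometric $p:X\times X\to[0,1]$ with $[p]_{<1}\subset U$.
\end{theorem}

\begin{proof}
The space is uniformly regular, since $\ol V\subset\ol{VV}^\circ$ for all $V\in\U$. Choose a $\U$-uniform quasi-pseudometric $d\le1$ with $\ol{[d]_{<1}}\subset U$. The functions $f_x=\ol d_{\{x\}}$ are lower semicontinuous, $f_x(x)=0$, and $\{f_x<1\}\subset B(x;U)$.

Given $y\in X$ and $\e>0$, take the neighborhood $O$ provided by Lemma~\ref{equi} for the entourage $[d]_{<\e}$. If $f_x(y)<r$, then $y\in\ol{B_d(x,r)}$ and hence $O\subset\ol{B_d(x,r+\e)}$. So $f_x\le f_x(y)+\e$ on $O$ for every $x\in X$. By Lemma~\ref{sup}, $p=p_F$ with $F=\{f_x:x\in X\}$ is right-continuous. As $p(x,\cdot)\ge f_x$, we get $[p]_{<1}\subset U$.
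\end{proof}

Applying this theorem to the members of a countable base and forming $\sum_n2^{-n}p_n$, we obtain:

\begin{corollary}\label{cnormal}
The topology of a uniformly semiregular set-rotund quasi-uniformity with a countable base is generated by a right-continuous quasi-pseudometric.
\end{corollary}

\section{Point-rotund topological spaces and topological monoids}\label{s5}

A topological space is called (\emph{point-})\emph{rotund} if some (point-)rotund quasi-uniformity generates its topology. The following theorem answers \cite[Problem 4.4]{BR} affirmatively.

\begin{theorem}
For a topological space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is rotund;
\item $X$ is point-rotund;
\item for each open set $O$ and $x\in O$ there is a continuous $f:X\to[0,1]$ with $f(x)=0$ and $\{f<1\}\subset\ol O^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Ra(2)$ is trivial, and $(2)\Ra(3)$ is \cite[Theorem 4.1]{BR}. Assume (3). For a continuous pseudometric $\rho$ and a finite family $\mathcal D$ of dense open sets, put
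$$E=\{(x,y):\rho(x,y)<1,\mbox{ and }y\in D\mbox{ whenever }x\in D\in\mathcal D\}.$$
These entourages have open balls and form a base of a quasi-uniformity. Given $x$, $O$ and $f$ as in (3), take $\rho(a,b)=|f(a)-f(b)|$ and $\mathcal D=\{O\cup(X\setminus\ol O)\}$. Then $B(x;E)\subset O$. So the quasi-uniformity generates the topology of $X$.

Let $x\in\ol A$, and let $G$ be an open neighborhood of a point of $B(x;E)$. Choose $y\in G\cap B_\rho(x,1)$ lying in all members of $\mathcal D$, and then $a\in A$ with $\rho(a,y)<1$. Then $y\in G\cap B(A;E)$. So each $E$ is lower semicontinuous, and Lemma~\ref{lsc} applies.
\end{proof}

Let $M$ be a topological monoid with open left and right shifts. Its two-sided quasi-uniformity $\mathcal L\vee\mathcal R$ has the base of entourages $E_U=\{(x,y):y\in xU\cap Ux\}$, where $U$ is an open neighborhood of the unit $e$. It generates the topology of $M$. The next theorem answers \cite[Problem 7.2]{BR} and \cite[Problem 1]{BR2} affirmatively.

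\begin{theorem}
The two-sided quasi-uniformity of a topological monoid with open shifts (in particular, of a paratopological group) is rotund.
\end{theorem}

\begin{proof}
By Lemma~\ref{lsc}, it suffices to show that $E_U$ is lower semicontinuous. Let $x\in\ol A$, let $y=xu=vx$ with $u,v\in U$, and let $G$ be a neighborhood of $y$. Choose an open neighborhood $N$ of $e$ with $uN\cup Nv\subset U$ and $NyN\subset G$. The neighborhood $xN\cap Nx$ of $x$ contains a point $a\in A$, say $a=xs=tx$ with $s,t\in N$. Then
$$tys=(tx)us=a(us)\in aU\quad\mbox{and}\quad tys=tv(xs)=(tv)a\in Ua.$$
Hence $tys\in G\cap B(A;E_U)$.
\end{proof}

\section{Examples}\label{s6}

We write $\IN^{<\w}$ for the set of finite sequences of positive integers, $|s|$ for the length of $s$, and $s\cat t$ for concatenation. We first show that Theorem~\ref{main} is strictly more general than its predecessor.

\begin{example}\label{notpoint}
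There is a countable space with a right-continuous quasi-metric whose quasi-uniformity is not point-rotund.
\end{example}

\begin{proof}
Let $X$ consist of a point $z$ and the columns $K_{n,s}=\{(n,s,j):j\in\IN\cup\{\infty\}\}$, where $n\in\IN$, $s\in\IN^{<\w}$ and $|s|<n$. Put
$$
\begin{aligned}
d\big(z,(n,s,j)\big)&=1-|s|/n,\\
d\big((n,s,\infty),(n,s,j)\big)&=1/j&&(j\in\IN),\\
d\big((n,s\cat m\cat t,j),(n,s,2m)\big)&=(|t|+1)/n&&(m\in\IN,\ t\in\IN^{<\w}).
\end{aligned}
$$
All other distances between distinct points equal $1$. Distances of the third kind do not depend on $j$ and add up under composition. The function $d(z,\cdot)$ is constant on columns and increases by exactly the distance along steps of the third kind. This gives the triangle inequality.

Each column is an open convergent sequence with limit $(n,s,\infty)$, and $B_d(z,1/n)$ meets only columns $K_{n',s}$ with $n'>n$. If $w\in K_{n,s}$, then outside $K_{n,s}$ the function $d(w,\cdot)$ differs from $1$ only at finitely many isolated points, and on $K_{n,s}$ it is continuous. So $d$ is right-continuous.

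Suppose that $\B$ is a point-rotund multiplicative base. Choose $V,U\in\B$ and $n\in\IN$ with
$$[d]_{\le1/n}\subset U\quad\mbox{and}\quad UU\subset V\subset[d]_{<1}.$$
We prove by downward induction on $|s|$ that $F=B(z;V)$ meets $K_{n,s}$. For $|s|=n-1$ we have $K_{n,s}\subset B(z;U)\subset F$.

Assume that $F$ meets $K_{n,s\cat m}$ for all $m$. Then all points $(n,s,2m)$ belong to $B(z;VU)$, and hence
$$(n,s,\infty)\in\ol{B(z;VU)}\subset\ol{B(z;VUU)}^\circ.$$
So some isolated point $w=(n,s,2m+1)$ belongs to $B(v;UU)$ for some $v\in F$. As $d(v,w)<1$, either $v\in K_{n,s}$ or $v=z$. In the latter case $w\in F$. In both cases $F$ meets $K_{n,s}$.

Thus $F$ meets $K_{n,\emptyset}$, on which $d(z,\cdot)=1$. This contradicts $V\subset[d]_{<1}$.
\end{proof}

Each of the remaining constructions gives a decreasing sequence $(E_k)_{k\in\IN}$ of transitive entourages whose intersection is the diagonal. It is a multiplicative base for the quasi-uniformity of the quasi-metric $d(x,y)=\inf(\{1\}\cup\{2^{-k}:(x,y)\in E_k\})$, and the balls $B(x;E_k)$ are open.

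The next theorem shows that $p$ cannot be made $\U$-uniform in Theorem~\ref{normal}. It also shows that the criterion of Theorem~\ref{main} cannot be replaced by a Borel condition, such as a first-order condition on points and radii.

\begin{theorem}\label{borel}
Let $X$ be a countably infinite set, and let $\mathcal C\subset[0,1]^{X\times X}$ be the set of quasi-metrics uniformly equivalent to a right-continuous one.
\begin{enumerate}
\item Some uniformly regular set-rotund quasi-metric on $X$ is not in $\mathcal C$.
\item The set $\mathcal C$ is analytic, and no Borel set agrees with $\mathcal C$ on the uniformly regular set-rotund quasi-metrics.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=\IN^{<\w}$, and identify $X$ with the disjoint union of $N$, $N\times\IN$ and $\{z_n:n\in\IN\}$. Fix a function $\lambda:N\to\w$ with $\lambda(\emptyset)=0$ and $\lambda(s\cat j)-\lambda(s)\in\{0,1\}$ for all $s,j$. Define transitive entourages $E_k$ by
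$$
\begin{aligned}
B((s,j);E_k)&=\{(s,j)\}\cup\{(s,i):k\le i\le j\},\\
B(s;E_k)&=\{s\}\cup\{(s,i):i\ge k\}\cup\{(t,i):k\le i\le j\}\quad\mbox{for }s=t\cat j,\\
B(z_n;E_k)&=\{z_n\}\cup\textstyle\bigcup\{B(s;E_k):k\le\lambda(s)\le n\}.
\end{aligned}
$$
For $s=\emptyset$ the last term in the second line is omitted. Let $d_\lambda$ be the resulting quasi-metric. The space $X$ is the topological sum of the convergent sequences $(s,i)\to s$ and the isolated points $z_n$.

If $s\in\ol A$, then $A$ contains $s$ or infinitely many points $(s,j)$. In both cases $B(A;E_k)$ contains all $(s,i)$ with $i\ge k$. So $d_\lambda$ is set-rotund.

The balls around points other than the $z_n$ are closed. For $C\subset N$, a point $t\in N$ lies in the closure of $B(C;E_k)$ if and only if $t\in C$ or $t\cat j\in C$ for infinitely many $j$. It follows that $\ol{E_{k+1}}\subset E_k$, so $d_\lambda$ is uniformly regular. Call $C$ \emph{stable} if $t\in C$ whenever $t\cat j\in C$ for infinitely many $j$.

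\begin{claim}\label{bad}
If $\lambda$ is unbounded on each infinite branch of $N$, then $d_\lambda\notin\mathcal C$.
\end{claim}

\begin{proof}
Otherwise there are a uniform right-continuous quasi-pseudometric $p$ and $n\in\IN$ with $[p]_{<1}\subset E_1$ and $E_n\subset[p]_{<1/2}$. The set $C=\{s\in N:p(z_n,s)\le1/2\}$ contains $\lambda^{-1}(n)$ but not $\emptyset$.

Since $(t\cat j,(t,j))\in E_j$, we have $p(t\cat j,(t,j))\to0$ as $j\to\infty$. By right-continuity and the triangle inequality,
$$p(z_n,t)=\lim_jp(z_n,(t,j))\le\liminf_jp(z_n,t\cat j).$$
So $C$ is stable. Starting from $\emptyset$, we can therefore build an infinite branch missing $C$. On this branch $\lambda$ omits the value $n$, so it is bounded, a contradiction.
\end{proof}

Taking $\lambda(s)=|s|$ proves (1). The set $\mathcal C$ is analytic, because uniform equivalence of $d$ and $p$ and right-continuity of $p$ are Borel conditions on the pair $(d,p)$.

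Given a non-empty tree $T\subset N$, we define $\lambda=\lambda_T$ together with finite sets $K(s)\subset T$. Put $K(\emptyset)=\{\emptyset\}$. Given $s$ and $j$, let $K'=\{t\cat i\in T:t\in K(s),\ i\le j\}$.
\begin{itemize}
\item If $K'\ne\emptyset$, put $K(s\cat j)=K'$ and $\lambda(s\cat j)=\lambda(s)$.
\item If $K'=\emptyset$, put $K(s\cat j)=\{\emptyset\}$ and $\lambda(s\cat j)=\lambda(s)+1$.
\end{itemize}
If $\lambda$ is eventually constant on some infinite branch of $N$, then K\"onig's lemma gives an infinite branch of $T$. So $d_\lambda\notin\mathcal C$ for well-founded $T$, by Claim~\ref{bad}.

Now let $T$ be ill-founded. Call $s$ \emph{alive} if some element of $K(s)$ lies on an infinite branch of $T$. If $\lambda(s\cat j)>\lambda(s)$, then $s\cat j$ is alive. If $s$ is alive, then for all large $j$ the node $s\cat j$ is alive and $\lambda(s\cat j)=\lambda(s)$. Hence the sets
$$C_k=\{s:\lambda(s)>k\}\cup\{s:\lambda(s)=k\mbox{ and $s$ is not alive}\}$$
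are stable. Define $E_k'$ like $E_k$, replacing the condition $k\le\lambda(s)$ in the third line by $s\in C_k$. Then $E_{k+1}\subset E_k'\subset E_k$, and $E_k'$ is transitive with clopen balls. The characteristic functions of the complements of the $E'_k$ are right-continuous quasi-pseudometrics generating the quasi-uniformity. So $d_\lambda\in\mathcal C$.

The map $T\mapsto d_{\lambda_T}$ is Borel, and the set of ill-founded trees is not Borel \cite[\S27.A]{Kech}. This proves (2).
\end{proof}

The last two examples concern the three hypotheses of Theorem~\ref{normal}. The first shows that set-rotundness cannot be weakened to point-rotundness, and that first countability cannot be dropped. Indexing fresh copies of a space by the earlier choices is a familiar diagonalization device, known for instance from Shelah's black boxes.

\begin{example}\label{big}
There are a set $X$ and uniformly regular quasi-uniformities $\U\subset\U'$ on $X$ such that
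\begin{enumerate}
\item $\U$ is point-rotund and is generated by a quasi-metric;
\item $\U'$ is set-rotund;
\item some $U\in\U$ contains no set $[p]_{<1}$, where $p$ is a quasi-pseudometric which is right-continuous in the topology of $\U$ or of $\U'$;
\item no right-continuous quasi-pseudometric generates the topology of $\U$.
\end{enumerate}
\end{example}

\begin{proof}
We build spaces $Y_n$ with distinguished subsets $L_n$. Each non-isolated point $x$ comes with an injective sequence $a_x$ of isolated points, and $B(x;E_k)=\{x\}\cup\{a_x(m):m\ge k\}$. For isolated $x$ we put $B(x;E_k)=\{x\}$. For an infinite sequence $w$, let $w^m$ denote the sequence of its first $m-1$ terms.

Let $Y_0=\IN\cup\{\infty\}$, $L_0=\{\infty\}$ and $a_\infty(m)=m$. Given $Y_n$ and $L_n$, put
$$M_n=L_n\times\IN,\qquad L_{n+1}=M_n^{\IN},\qquad Y_{n+1}=L_{n+1}\sqcup(M_n^{<\w}\times Y_n).$$
Each set $\{\sigma\}\times Y_n$ is a copy of $Y_n$. For $w=(y_m,l_m)_{m\in\IN}\in L_{n+1}$ put $a_w(m)=(w^m,a_{y_m}(l_m))$. The sequence $a_w$ visits each copy at most once, and two different sequences $a_w$, $a_{w'}$ visit only finitely many common copies. So all the copies and all the balls are clopen.

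For $(y,l)\in M_n$ we define sets $C_0(y,l),\dots,C_n(y,l)\subset Y_n$. Let $C_0(\infty,l)=Y_0$. For $w\in L_{n+1}$ as above, let
$$C_i(w,l)=\bigcup_{m\ne l}\{w^m\}\times C_i(y_m,l_m)\quad(i\le n),\qquad C_{n+1}(w,l)=C_n(w,l)\cup B(w;E_1).$$

\begin{claim}\label{sets}
For $(y,l)\in M_n$ the following statements hold.
\begin{itemize}
\item[(a)] Each $C_i(y,l)$ contains the $E_1$-ball of each of its points.
\item[(b)] $C_n(y,l)$ is closed and contains $B(y;E_1)$.
\item[(c)] For $i<n$, the set $C_i(y,l)$ contains neither $y$ nor $a_y(l)$, and its closure is an open subset of $C_{i+1}(y,l)$.
\end{itemize}
\end{claim}

\begin{proof}
We use induction on $n$. The case $n=0$ and statement (a) are clear. Let $w\in L_{n+1}$ and $i\le n$. The only point of $L_{n+1}$ that can lie in $\ol{C_i(w,l)}$ is $w$.

If $i<n$, then $C_i(w,l)$ contains no point $a_w(m)$, by the inductive hypothesis (c). So its closure is the union of the closures taken in the copies, and (c) follows. If $i=n$, then by the inductive hypothesis (b), $C_n(w,l)$ contains $a_w(m)$ exactly for $m\ne l$, and its closure is the open set $C_n(w,l)\cup\{w\}$. Adding the isolated point $a_w(l)$ gives the closed set $C_{n+1}(w,l)$.
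\end{proof}

Let $Z=\prod_{n\ge1}M_n$. Let $X$ be the disjoint union of $Z$ and the copies $\{\sigma\}\times Y_n$, where $n\ge1$ and $\sigma\in\prod_{1\le i<n}M_i$. On the copies keep the entourages $E_k$. For $z=(y_n,l_n)_{n\ge1}\in Z$ put
$$B(z;E_k)=\{z\}\cup\bigcup_{n\ge k}\{z^n\}\times C_{n-k}(y_n,l_n).$$
By Claim~\ref{sets}, the $E_k$ are transitive and decrease to the diagonal. Let $\U$ be the quasi-uniformity they generate and $\tau$ its topology.

Two points of $Z$ use only finitely many common copies, so $\ol{B(z;E_k)}\cap Z=\{z\}$. By Claim~\ref{sets}(c), $\ol{B(z;E_k)}$ is open and $\ol{B(z;E_{k+1})}\subset B(z;E_k)$. All other balls are clopen. Hence $\U$ is uniformly regular, and the base $\{E_k\}$ is point-rotund. This proves (1). Note also that the points $t_n(z)=(z^n,y_n)$ do not belong to $B(z;E_1)$.

Let $D$ be the set of isolated points of $X$, and fix a free ultrafilter $u$ on $\IN$. We assign to each $x\in X$ an ultrafilter $u_x$ on $D$ converging to $x$. For $x\in D$ it is principal, and for $x\notin D\cup Z$ it is the image of $u$ under $a_x$.

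To define $u_z$ for $z\in Z$, we use auxiliary ultrafilters $v_y$, where $y\in L_n$ is taken in any copy of $Y_n$ occurring in $X$. Put $v_\infty=u_\infty$, and let $v_w$ be the $u$-limit in $\beta D$ of the ultrafilters $v_{y_m}$, with $y_m$ taken in the copy indexed by $w^m$. By induction, $v_y$ contains $C_0(y,l)\cap D$ for every $l$. Let $u_z$ be the $u$-limit of the ultrafilters $v_{t_n(z)}$. It contains all sets $B(z;E_k)\cap D$, so it converges to $z$.

As $\tau$ is Hausdorff, the map $x\mapsto u_x$ is an injection into $\beta D$. Let $\tau'$ be the induced topology, whose base consists of the clopen sets $\{x:A\in u_x\}$ for $A\subset D$. For $O\in\tau$ we have $O\subset\{x:O\cap D\in u_x\}\subset\ol O$, so $\tau\subset\tau'$ by the regularity of $\tau$. The $\tau'$-closure of a $\tau'$-open set $G$ is the clopen set $\{x:G\cap D\in u_x\}$.

Let $\U'$ be generated by the entourages $E_k\cap P$, where $P$ is an equivalence relation with finitely many classes, all $\tau'$-clopen. Then $\U'$ generates $\tau'$. It is uniformly regular, since $\ol{E_{k+1}\cap P}\subset E_k\cap P$. It is set-rotund, since closures of open sets are open. This proves (2).

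Since $\tau\subset\tau'$ and $t_n(z)\notin B(z;E_1)$, statements (3) and (4) follow from the next claim.

\begin{claim}
If a quasi-pseudometric $p$ on $X$ is right-continuous in $\tau'$, then $\inf_np(z,t_n(z))=0$ for some $z\in Z$.
\end{claim}

\begin{proof}
We may assume that $p\le1$. Call a point $y\in L_n$ of a copy of $Y_n$ \emph{good} if $p(x,y)\le\lim_{v_y}p(x,\cdot)$ for all $x\in X$. We show by induction that each copy of $Y_n$ contains a good point. For $n=0$ the point $\infty$ is good by right-continuity.

In a copy of $Y_{n+1}$ choose $w=(y_m,l_m)_m$ term by term. Once $w^m$ is known, choose a good point $y_m$ in the copy of $Y_n$ indexed by $w^m$. Then choose $l_m$ with $p(y_m,a_{y_m}(l_m))<1/m$, which is possible by right-continuity. For each $x\in X$ we get
$$p(x,w)=\lim_{m\to u}p(x,a_w(m))\le\lim_{m\to u}p(x,y_m)\le\lim_{v_w}p(x,\cdot).$$
So $w$ is good.

Now choose $z\in Z$ term by term so that all the points $t_n(z)$ are good. Then
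$$\lim_{n\to u}p(z,t_n(z))\le\lim_{u_z}p(z,\cdot)=p(z,z)=0.\qedhere$$
\end{proof}
This completes the construction.
\end{proof}

Uniform semiregularity cannot be removed from Theorem~\ref{normal} either, even if $U$ is replaced by $\ol U$ in the conclusion.

\begin{example}
There is a countable set-rotund quasi-metric space with an entourage $U$ such that $[p]_{<1}\not\subset\ol U$ for every right-continuous quasi-pseudometric $p$.
\end{example}

\begin{proof}
Let $X=\IN\sqcup\{x_n:n\in\IN\}$. For $m\in\IN$ put $B(m;E_k)=\{m\}$ if $m<k$, and $B(m;E_k)=\{i\in\IN:i\ge m\}$ if $m\ge k$. Put $B(x_n;E_k)=\{x_n\}\cup\{i\in\IN:i\ge\max(k,n)\}$. The points of $\IN$ are isolated. If $x_n\in\ol A$, then $B(A;E_k)$ contains a cofinite subset of $\IN$, whose closure is a neighborhood of $x_n$. So the space is set-rotund.

Each continuous function is constant on $\{x_n:n\in\IN\}$, so $p(x_n,x_1)=0$ for all $n$. Choose $m\in\IN$ with $p(x_1,m)<1$. For $n>m$ we have $p(x_n,m)<1$ and $m\notin\ol{B(x_n;E_1)}$. Thus $U=E_1$ is as required.
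\end{proof}

This last space is not regular, and we have not decided the following question.

\begin{problem}
Does Corollary~\ref{cnormal} remain true if uniform semiregularity is replaced by regularity of the topology?
\end{problem}

\end{document}
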